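# Filled-in Strange Nonchaotic Attractors under Arbitrary Strictly Ergodic Driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a pinched concave map, driven by any minimal and uniquely ergodic homeomorphism, has a filled-in attractor for almost every parameter beyond the blowout bifurcation. The attractor has positive measure and empty interior, and its vertical Lyapunov exponent is negative. No arithmetic, smoothness or large-parameter hypothesis is needed. The exceptional parameters can be dense and of Hausdorff dimension one, but there are none for driving by polynomial phases. As an application we obtain real-analytic strange nonchaotic attractors of full box dimension on which the dynamics is mixing.

## 1. Introduction

Strange nonchaotic attractors (SNAs) entered nonlinear dynamics in 1984 with the work of Grebogi, Ott, Pelikan and Yorke [1]. The best understood examples are the pinched skew products

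$$x_{i+1}=\alpha\, g(\phi_i)f(x_i),\qquad \phi_{i+1}=h(\phi_i),\tag{1}$$

where $f$ saturates like $\tanh$, $g$ has a zero, and $h$ is an irrational rotation. Keller [2] and Bezhaeva and Oseledets [3] proved that, beyond a blowout bifurcation, typical orbits converge to a discontinuous graph with negative Lyapunov exponent.

Discontinuity says little about geometry. Ding, Grebogi and Ott [4] conjectured that the attractor has box dimension two and information dimension one. A question going back to Herman [5] asks whether the closure of such a graph is *filled in*, that is, whether it meets each fibre in an interval. Jäger [6] proved this for Diophantine rotations and large $\alpha$. Under hypotheses of the same kind, Gröger and Jäger [7] found the Hausdorff and information dimensions. Related results for invertible systems are in [8, 9]. These proofs depend on arithmetic control of the returns of a rotation.

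Negi and Ramaswamy [10] proposed that the rotation is inessential. They argued heuristically that Eq. (1) has fractal nonchaotic attractors for large $\alpha$ under a broad class of drivers, including the phases $\omega i^2 \bmod 1$. They noted that Keller's existence proof adapts to such drivers, but that proof yields only a discontinuous graph. We know of no published proof of filling, or of full box dimension, for Eq. (1) with a nonchaotic driver other than a rotation.

We take up two questions. The first is which drivers produce a fractal attractor. We show that every strictly ergodic driver does, for almost every supercritical $\alpha$ (Theorem 1). The proof replaces arithmetic by an average over the parameter. The second is whether some hidden quasiperiodicity is needed, since the examples in [10] all have a rotation as a factor. We show that none is.

Section 2 proves the general theorem and shows that its restrictions are needed. Section 3 computes dimensions (Theorem 2), gives a mixing example, and removes the exceptional parameters for polynomial phases (Theorem 3). Section 4 is a summary.

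## 2. Strange nonchaotic dynamics under strictly ergodic driving

### 2.1 Generalizing the pinched system

Let $X$ be a compact metric space, and let $T=T_\alpha$ be the map of $X\times[0,\infty)$ given by Eq. (1). We assume the following.

- **(i)** $f:[0,\infty)\to[0,\infty)$ is bounded, nondecreasing and concave, with $f(0)=0$ and $f'(0)=1$.
- **(ii)** $h$ is a strictly ergodic homeomorphism: it is minimal and has a unique invariant probability measure $m$. In particular, $m$ has full support.
- **(iii)** $g:X\to[0,\infty)$ is continuous, $g(\phi_*)=0$ for some $\phi_*$, and $\int\log g\,dm>-\infty$.

If $f$ is odd and $g$ changes sign, as in [1, 10], the results apply to $|x|$.

Put
$$\alpha_c=\exp\Big(-\int\log g\,dm\Big),\qquad \lambda=\log(\alpha/\alpha_c).$$
For $\alpha<\alpha_c$, the bound $f(x)\le x$ gives $x_i\to0$ for almost every initial phase. From now on $\alpha>\alpha_c$.

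Fix a large $M\ge\alpha\max g\,\sup f$, so that every orbit enters $X\times[0,M]$ after one step. The images of $X\times\{M\}$ decrease to the graph of a function $\xi_\alpha$, which does not depend on $M$. This graph is invariant. The function $\xi_\alpha(\phi)$ is upper semicontinuous in $(\alpha,\phi)$ and nondecreasing in $\alpha$.

Let $\mu_\alpha$ be the lift of $m$ to the graph, and let $A_\alpha=\operatorname{supp}\mu_\alpha$. We call $A_\alpha$ *filled in* if $(\phi,x)\in A_\alpha$ implies $\{\phi\}\times[0,x]\subset A_\alpha$.

**Theorem 1.** *Assume* (i)–(iii).

(a) *Let $\alpha>\alpha_c$. For almost every $\phi$ and every $x>0$, the orbit of $(\phi,x)$ has limit set $A_\alpha$, is equidistributed for $\mu_\alpha$, and has negative vertical Lyapunov exponent.*

(b) *There is a set $E$, a countable union of closed sets of Lebesgue measure zero, such that $A_\alpha$ is filled in for every $\alpha\in(\alpha_c,\infty)\setminus E$. For these $\alpha$, almost every fibre of $A_\alpha$ equals $[0,\xi_\alpha(\phi)]$, and $A_\alpha$ has positive $m\times\mathrm{Leb}$ measure and empty interior.*

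Part (a) is essentially Keller's theorem [2]; see also [11] on contraction for general drivers. We reprove it because we need uniform estimates. Part (b) is the main result.

### 2.2 The invariant graph

Define $R(x)=\log(x/f(x))$, with $R(0)=0$. This function is continuous, nondecreasing and unbounded. Let $x_*=\max\{x:R(x)=0\}$. Thus $x_*=0$ for $f=\tanh$, and $x_*=1$ for $f(x)=\min(x,1)$. Along a positive orbit,

$$\sum_{i=0}^{n-1}R(x_i)=\sum_{i=0}^{n-1}\log\big(\alpha g(\phi_i)\big)+\log x_0-\log x_n.\tag{2}$$

For each $a>x_*$ there is $c(a)\in(0,1)$ such that

$$c(a)\log\frac{\max(x',a)}{\max(x,a)}\le R(x')-R(x)\le\log\frac{x'}{x}\qquad(0<x\le x').\tag{3}$$

Indeed, $xR'(x)=(f(x)-xf'(x))/f(x)\le1$ almost everywhere. By concavity the numerator is nondecreasing, and it is positive beyond $x_*$. The denominator is bounded.

Choose $a_0$ with $R(a_0)=\lambda/4$, and take $M>a_0$. Put $\kappa(x)=1-c(a_0)$ for $x>a_0$, and $\kappa(x)=1$ otherwise. Suppose that $x_{i+1}=q_if(x_i)$ and $x'_{i+1}=q'_if(x'_i)$ are positive sequences, and let $u_i=\log^+(x_i/x_i')$. Then (3) gives

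$$u_{i+1}\le\kappa(x'_i)\,u_i+|\log(q_i/q_i')|.\tag{4}$$

If $n$ numbers $x_i\le M$ satisfy $\sum R(x_i)\ge\lambda n/2$, then at least $\lambda n/(4R(M))$ of them exceed $a_0$. Hence there is $\sigma>0$ such that

$$\sum_{i=0}^{n-1}R(x_i)\ge\frac{\lambda n}{2}\quad\Longrightarrow\quad\prod_{i=0}^{n-1}\kappa(x_i)\le e^{-\sigma n}.\tag{5}$$

For a nonnegative sequence $\varepsilon=(\varepsilon_n)_{n\ge0}$ with $\varepsilon_n=o(n)$, let $Y(\varepsilon)$ be the set of $\phi$ such that
$$\Big|\sum_{j=1}^n\log g(h^{-j}\phi)-n\int\log g\,dm\Big|\le\varepsilon_n\quad\text{for all }n.$$
By the theorems of Birkhoff and Egorov, countably many such sets cover $X$ up to a null set.

**Lemma 1.** *Fix $\alpha>\alpha_c$ and $\varepsilon$. There is $C$ such that $\xi_\alpha\ge1/C$ on $Y(\varepsilon)$ and, for all $\phi\in X$, $\phi'\in Y(\varepsilon)$ and $\beta,\beta'\ge\alpha$,*

$$\log^+\frac{\xi_\beta(\phi)}{\xi_{\beta'}(\phi')}\le C\sum_{j\ge1}e^{-\sigma j}\left|\log\frac{\beta g(h^{-j}\phi)}{\beta' g(h^{-j}\phi')}\right|.\tag{6}$$

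*Moreover, $\int R(\xi_\alpha)\,dm=\lambda$.*

*Proof.* Iterating the inequality $f(x)\ge e^{-\lambda/4}\min(x,a_0)$ gives, for $n\ge0$,
$$\log\xi_\alpha(h^{-n}\phi')\ge\log a_0+\inf_{k\ge1}\big(\tfrac34\lambda k-\varepsilon_n-\varepsilon_{n+k}\big).$$
The right side is finite and is $o(n)$. The case $n=0$ gives the lower bound. By (2),
$$\sum_{j=1}^nR\big(\xi_\alpha(h^{-j}\phi')\big)=\lambda n+o(n),$$
uniformly on $Y(\varepsilon)$. Birkhoff's theorem now gives the integral identity.

By (5), and since $\kappa$ is nonincreasing,
$$K_n:=\prod_{j=1}^n\kappa\big(\xi_{\beta'}(h^{-j}\phi')\big)\le C'e^{-\sigma n}.$$
We may assume $\xi_\beta(\phi)>0$. Iterate (4) along the two graphs from time $-n$ to time $0$. The initial term $K_nu_{-n}$ tends to zero, because $u_{-n}=o(n)$. What remains is (6). ∎

Call $\phi$ *forward regular* if $\frac1n\sum_{i<n}\log g(h^i\phi)\to\int\log g\,dm$. Almost every $\phi$ has this property.

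**Lemma 2.** *Let $\phi$ be forward regular. For all large $n$, any two orbits above $\phi$ with $x_0,x_0'\in[e^{-\lambda n/4},M]$ satisfy*
$$|\log(x_n/x_n')|\le e^{-\sigma n}|\log(x_0/x_0')|.$$
*Every orbit above $\phi$ with $x_0>0$ is equidistributed for $\mu_\alpha$. Every $T$-invariant probability measure $\nu$ has the form*

$$\nu=\rho\,\mu_\alpha+(1-\rho)\,m\times\delta_0,\qquad \rho=\lambda^{-1}\int R\,d\nu.\tag{7}$$

*Proof.* By (2), both orbits satisfy the hypothesis of (5) for large $n$. Then (4) gives the contraction.

It follows that, over almost every phase, all orbits with $x_0>0$ are asymptotic to the graph and are equidistributed for $\mu_\alpha$. Over almost every phase, the orbit with $x_0=0$ is equidistributed for $m\times\delta_0$. By unique ergodicity $\nu$ projects to $m$, so it is a convex combination of these two measures. Lemma 1 identifies $\rho$.

Finally, let $\nu$ be a limit of the empirical measures of a positive orbit above any forward regular $\phi$. By (2), $\int R\,d\nu\ge\lambda$, so $\rho=1$. ∎

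This proves Theorem 1(a). A typical orbit accumulates on all of $A_\alpha$ by equidistribution. It accumulates nowhere else, since it is asymptotic to an orbit in $A_\alpha$. Its vertical exponent is at most $-\sigma$.

### 2.3 Averaging over the parameter

Write $\alpha=e^t$ and $t_c=\log\alpha_c$, and use $t$ as the subscript. By (6), for almost every $\phi$ the function $t\mapsto\log\xi_t(\phi)$ is locally Lipschitz on $(t_c,\infty)$.

Fix an open set $U\subset X$ and numbers $x_*<a<b$. Put $V=U\times(a,b)$ and
$$P=\{t>t_c:\mu_t(V)>0\},\qquad G(t)=m\{\phi\in U:\xi_t(\phi)>b\}.$$
By Fatou's lemma, $P$ and $\{G>0\}$ are open. The function $G$ is nondecreasing.

**Proposition.** *For $t_c<t_1<t_2$,*

$$\mathrm{Leb}\big(P\cap[t_1,t_2]\big)\ \ge\ c(a)\,\log\frac ba\ \,G(t_2)\,\frac{t_2-t_1}{t_2-t_c}.\tag{8}$$

The idea is to follow a long laminar phase of the system at parameter $t_1$, during which $x$ stays near zero. At parameter $t_2$, a fixed fraction of the same stretch of time is spent bursting. Many points therefore cross $V$ as $t$ increases, and (2) limits their total speed. The use of a bounded parameter derivative resembles Wegner's estimate for random operators [12].

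*Proof.* Take $M$ large enough for the parameter $t_2$.

*Step 1: a long laminar phase.* The set
$$W_k=\{\phi:\xi_{t_1}(h^j\phi)<1/k\ \text{ for }1\le j\le k\}$$
is open and contains $\phi_*$, so it has positive measure. For large $k$, the set $\{\xi_{t_1}\ge1/k\}$ also has positive measure. Choose an orbit $(\phi_i)_{i\in\mathbb Z}$ of $h$ with the following properties.

- For every large $k$, it visits both sets infinitely often in both time directions.
- Each $x_i(t):=\xi_t(\phi_i)$ is positive and Lipschitz on $[t_1,t_2]$.
- For almost every $t\in[t_1,t_2]\setminus P$, no point $(\phi_i,x_i(t))$ lies in $V$.

Almost every orbit has these properties, the last by Fubini's theorem. For each large $k$, take a maximal run of times with $x_i(t_1)<1/k$ whose length is at least $k$. After relabelling, we have $n>k$ and
$$x_0(t_1),\,x_n(t_1)\ge1/k,\qquad x_i(t_1)<1/k\quad(0<i<n).$$
All limits below are taken as $k\to\infty$.

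*Step 2: the same segment at $t_2$.* For $t\in[t_1,t_2]$, both $x_0(t)$ and $x_n(t)$ lie in $[1/k,M]$. The boundary terms in (2) are therefore $O(\log k)=o(n)$. Also,
$$\sum_{i<n}R(x_i(t_1))\le R(M)+nR(1/k)=o(n).$$
Subtracting (2) at $t_1$ from (2) at $t_2$ gives
$$\frac1n\sum_{i<n}R(x_i(t_2))\to t_2-t_1.$$
Every limit of the empirical measures of the points $(\phi_i,x_i(t_2))$, $0\le i<n$, is $T_{t_2}$-invariant. By (7), these measures converge to
$$\rho\,\mu_{t_2}+(1-\rho)\,m\times\delta_0,\qquad \rho=\frac{t_2-t_1}{t_2-t_c}.$$

Define
$$\Psi(x)=\log\frac{\min(\max(x,a),b)}{a},\qquad B(t)=\sum_{i<n}\mathbf 1_U(\phi_i)\,\Psi(x_i(t)).$$
For large $k$, only the term $i=0$ can contribute to $B(t_1)$. Since $U\times(b,\infty)$ is open, we obtain
$$\liminf\frac{B(t_2)-B(t_1)}{n}\ge\rho\,G(t_2)\log\frac ba.$$

*Step 3: the speed of crossing.* The function $B$ is Lipschitz. Each $x_i(t)=e^tg(\phi_{i-1})f(x_{i-1}(t))$ is strictly increasing in $t$, so it takes each of the values $a,b$ at most once. Hence $B'(t)=0$ for almost every $t\notin P$.

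By (3), $R-c(a)\Psi$ is nondecreasing. Differentiating (2), we find for almost every $t$ that
$$c(a)B'(t)\le\frac{d}{dt}\sum_{i<n}R(x_i(t))=n+(\log x_0)'(t)-(\log x_n)'(t)\le n+(\log x_0)'(t).$$
Integration over $P\cap[t_1,t_2]$ gives
$$c(a)\big(B(t_2)-B(t_1)\big)\le n\,\mathrm{Leb}\big(P\cap[t_1,t_2]\big)+\log(kM).$$
Divide by $n$ and use Step 2. ∎

### 2.4 Filling in the attractor

We now prove Theorem 1(b). Consider the implication

$$m\{\phi\in U:\xi_\alpha(\phi)>b\}>0\quad\Longrightarrow\quad\mu_\alpha\big(U\times(a,b)\big)>0.\tag{9}$$

If (9) holds for all open $U$ and all $0<a<b$, then $A_\alpha$ is filled in. Indeed, let $(\phi,x)\in A_\alpha$ and $0<x'<x$. The hypothesis of (9) holds for every small box around $(\phi,x')$, so $(\phi,x')\in A_\alpha$. The case $x'=0$ follows because $A_\alpha$ is closed.

*Boxes above $x_*$.* For a fixed box with $a>x_*$, (9) fails exactly on the set $\{G>0\}\setminus P$. This is a countable union of closed sets. At each of its points $t_1$, inequality (8) shows that $P$ has positive lower density from the right. So none of its points is a density point of the set, and it is null by Lebesgue's density theorem.

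Let $E$ correspond, under $\alpha=e^t$, to the union of these sets over all $U$ in a countable base and all rational $b>a>x_*$. For $\alpha\notin E$, passing to a smaller box gives (9) whenever $b>x_*$.

*Boxes below $x_*$.* Let $\alpha\notin E$ and $b\le x_*$, and assume the hypothesis of (9). Choose a forward regular $\phi\in U$ with $\xi_\alpha(\phi)>b$ and $(\phi,\xi_\alpha(\phi))\in A_\alpha$.

The fibre maps are linear on $[0,x_*]$, and $\lambda>0$. So every orbit above $\phi$ with $x_0\in(a,b)$ eventually exceeds $x_*$, say first at time $n$. Excluding countably many $x_0$, we may assume $x_j<x_*$ for $j<n$. By induction,
$$x_j<\xi_\alpha(\phi_j)\qquad(0\le j\le n).$$
The point $(\phi_n,\xi_\alpha(\phi_n))$ lies in $A_\alpha$ and $x_n>x_*$, so the previous case gives $(\phi_n,x_n)\in A_\alpha$.

Near $(\phi,x_0)$, the map $T^n$ is linear and invertible on fibres. It maps a small box $V'\subset U\times(a,b)$ around this point onto an open neighbourhood $W$ of $(\phi_n,x_n)$. Since the fibre maps are monotone, $T^{-n}W=V'$. Thus $\mu_\alpha(V')=\mu_\alpha(W)>0$, which proves (9).

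The set $A_\alpha$ lies in the closed set $\{x\le\xi_\alpha(\phi)\}$ and contains almost every point of the graph. Almost every fibre is therefore $[0,\xi_\alpha(\phi)]$, and the measure of $A_\alpha$ is $\int\xi_\alpha\,dm>0$. Its interior is empty because $\xi_\alpha$ vanishes at the dense set of points $h^j\phi_*$, $j\ge1$. ∎

### 2.5 A piecewise linear SNA with many exceptional parameters

The set $E$ can be dense and of Hausdorff dimension one. Let $h(\phi)=\phi+1$ on the 2-adic integers, and let $f(x)=\min(x,1)$, so that $R=\log^+$. For $i\ge1$ put
$$L_i=2^{(i+2)!},\qquad Q_i=L_i^2,$$
and put $L_0=0$, $Q_0=1$. Say that $\phi$ has *level* $i$ if $Q_i$ divides $\phi$ and $Q_{i+1}$ does not. For such $\phi$, set $\ell(\phi)=L_i$ and $g(\phi)=e^{-\ell(\phi)}$. Set $g(0)=0$.

Conditions (i)–(iii) hold. Since $\sum_{i\ge1}L_i/Q_i<1/32$,
$$t_c<\tfrac1{32},\qquad \sum_{j=1}^r\ell(j)\le \tfrac r{32}\quad(r\ge1).$$

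*Density.* Almost every orbit on the graph has visited $\{x\ge1\}$ in the past. Following it from the last visit shows that $\log\xi_t\in t\mathbb Z+\mathbb Z$ almost everywhere. This set is discrete when $t$ is rational. So every rational $t>t_c$ is exceptional.

*Dimension.* Let $t\in[1,2]$, and start with $x_0\ge1$ at a phase of level $i$. If $i=0$, then $x_1=e^t$. If $i\ge1$, then up to and including the first return to $\{x\ge1\}$, the value of $\log x_n$ is
$$y_n=nt-L_i-\sum_{j=1}^{n-1}\ell(j).$$
The return occurs by time $2L_i<Q_i$. Let $b_i(t)$ be the value of $y_n$ at the return.

Let $i\ge2$, $Q=Q_{i-1}$ and $s=Q^{-1}\sum_{j=1}^Q\ell(j)\le1/32$. If $n\le2L_i$ is a multiple of $Q$, then
$$y_n=n(t-s)-(L_i-L_{i-1}),$$
and for $1\le r<n$,
$$y_n-y_{n-r}=rt-\sum_{j=1}^r\ell(j)>\tfrac14.$$
So if $y_n\in[0,\frac14]$, then $n$ is the return time and $b_i(t)\le\frac14$.

As $n$ varies, the conditions $y_n\in[0,\frac14]$ define intervals spread throughout $[1,2]$. Up to absolute constants, these have length $1/L_i$ and spacing $Q_{i-1}/L_i$. Call them the intervals of generation $i$. Each interval of generation $i-1$ contains at least $N_i\asymp L_i/L_{i-1}^3$ intervals of generation $i$, separated by gaps of at least $\delta_i\asymp L_{i-1}^2/L_i$. By the standard bound [13, Example 4.6], the resulting nested intersection has dimension at least
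$$\liminf_{i\to\infty}\frac{\log N_{i-1}}{-\log(N_i\delta_i)}=1.$$

For $t$ in this intersection, the only height in $(e^{1/4},e^{1/2})$ that $A_t$ can attain is $e^{b_1(t)}$. But $A_t$ reaches above $e^{1/2}$, because $\int\log^+\xi_t\,dm=t-t_c>\frac12$. So $A_t$ is not filled in.

### 2.6 The conditions on the driver

The zero of $g$ is necessary. If $g>0$, unique ergodicity gives $X=Y(\varepsilon)$ for some $\varepsilon$. By Lemma 1, $A_\alpha$ then stays away from $x=0$.

Condition (ii) cannot be weakened to the hypothesis suggested in [10], namely an ergodic measure of full support together with a dense orbit of a zero of $g$. Let $h$ be the shift on sequences $(g_j,s_j)\in[0,1]\times\{0,1\}$, and let $g=g_0$. Some zeros of $g$ have dense forward and backward orbits.

Take the $g_j$ independent and uniformly distributed. They determine $\xi_\alpha$, and the positivity proof in Lemma 1 applies. Fix $\alpha_c<\alpha_1<\alpha_2$, and choose $0<a<b$ such that $\xi_{\alpha_1}>b$ with positive probability. Let $s_j$ be an independent fair coin if $\xi_{\alpha_1}>b$ or $\xi_{\alpha_2}<a$ at time $j$, and let $s_j=0$ otherwise.

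The resulting measure is ergodic, being a factor of an independent process. It has full support, because a sufficiently small $g_j$ forces $\xi_{\alpha_2}<a$ throughout any prescribed later window. Over the open and closed set $\{s_0=1\}$, the graph avoids $[a,b]$ for every $\alpha\in[\alpha_1,\alpha_2]$, yet exceeds $b$ with positive probability. Filling therefore fails on a whole interval of parameters.

## 3. Fractal SNAs without quasiperiodic driving

### 3.1 Dimensions

**Theorem 2.** *In addition to* (i)–(iii)*, let $X$ be a compact connected Riemannian manifold of dimension $D$, and let $m$ be its normalized volume. Suppose that $g$ is Lipschitz and that $h$ is a diffeomorphism with $\log\|Dh^{\pm n}\|_\infty=o(n)$.*

*Then, for every $\alpha>\alpha_c$, no Lyapunov exponent of $\mu_\alpha$ is positive, and $\mu_\alpha$ has pointwise dimension $D$ almost everywhere. Whenever $A_\alpha$ is filled in, and so for almost every $\alpha>\alpha_c$, it has Hausdorff and box dimension $D+1$. The graph of $\xi_\alpha$ then also has box dimension $D+1$.*

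*Proof.* The base exponents vanish and the vertical exponent is negative. A filled-in $A_\alpha$ has positive $(D+1)$-dimensional volume, and it lies in the closure of the graph. This gives the statements about $D+1$.

On $Y(\varepsilon)$ we have $g(h^{-j}\phi)\ge e^{-o(j)}$ uniformly. Hence, for $\phi,\phi'\in Y(\varepsilon)$,
$$|\log g(h^{-j}\phi)-\log g(h^{-j}\phi')|\le e^{o(j)}\operatorname{dist}(\phi,\phi').$$
By (6), $\xi_\alpha$ is Lipschitz on $Y(\varepsilon)$. Above a density point of $Y(\varepsilon)$, a ball of small radius $r$ centred on the graph therefore has $\mu_\alpha$-measure comparable to $r^D$. ∎

Regularity of invariant graphs on sets of large measure is a known phenomenon [7, 14]. The new conclusion is the full dimension of the support. Together they give the picture conjectured in [4] for this whole class of drivers.

### 3.2 A mixing SNA

Let $X=\Gamma\backslash PSL(2,\mathbb R)$, where $\Gamma$ is a cocompact torsion-free lattice. Let $h$ be the time-one map of the horocycle flow. This flow is uniquely ergodic [15] and mixing [16], with invariant measure the volume $m$.

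The map $h$ is also uniquely ergodic. Averaging any $h$-invariant measure over one unit of flow time gives $m$. Since $m$ is ergodic for $h$, it is an extreme point, so the measure was already $m$. As $m$ has full support, $h$ is minimal. Moreover, $\|Dh^{\pm n}\|_\infty=O(n^2)$.

Take $f=\tanh$. Let $g\ge0$ be any real-analytic function that has a zero and is not identically zero; then $\log g$ is integrable. Theorems 1 and 2 give the following.

**Corollary.** *For almost every $\alpha>\alpha_c$, this real-analytic map has a nowhere dense attractor of positive volume and of dimension $4$. Its natural measure has dimension $3$, has no positive Lyapunov exponent, and is mixing.*

Mixing holds because the projection to $X$ is an isomorphism from $(T,\mu_\alpha)$ to $(h,m)$. In particular, no nontrivial rotation is a factor of the dynamics on this attractor, even measurably.

### 3.3 Polynomial phases

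For $d\ge2$ and irrational $\omega$, define $h$ on $\mathbb T^d$ by

$$h(\theta_1,\dots,\theta_d)=(\theta_1+\omega,\ \theta_2+\theta_1,\ \dots,\ \theta_d+\theta_{d-1}).\tag{10}$$

This map is strictly ergodic [17], and its derivatives grow polynomially under iteration. The last coordinate of an orbit is a polynomial of degree $d$ in time.

**Theorem 3.** *Let $f$ satisfy* (i)*, let $h$ be given by* (10)*, and let $g=\gamma(\theta_d)$. Suppose that $\gamma\ge0$ is Lipschitz, with a finite nonempty zero set $Z$ and nonzero one-sided derivatives at each zero. Then $A_\alpha$ is filled in, and has dimension $d+1$, for every irrational $\omega$ and every $\alpha>\alpha_c$.*

*Proof.* We verify (9). Note that $\gamma$ is comparable to $\operatorname{dist}(\cdot,Z)$. Fix $z\in Z$, and write $\phi=(\eta,s)$ with $s=\theta_d$.

The last coordinate of $h^j\phi$ is $s+p_j(\eta)$, where $p_j$ equals $j\theta_{d-1}$ plus a term independent of $\theta_{d-1}$. Thus $p_j$ is uniformly distributed for $j\ne0$. For each integer $l\ne0$, the functions $e^{2\pi i lp_j}$, $j\in\mathbb Z$, are orthonormal.

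*Step 1: typical $\eta$.* By the Borel–Cantelli lemma, for almost every $\eta$ there is $c_1>0$ such that
$$\operatorname{dist}(z+p_j,Z)\ge2c_1j^{-2}\qquad(j\ne0).$$

Let $\Delta_n$ be the discrepancy of $p_1,\dots,p_n$, or of $p_{-1},\dots,p_{-n}$. Orthonormality and the Erdős–Turán inequality [18] give
$$\int\Delta_n\,d\eta=O\big(n^{-1/2}\log(n+1)\big).$$
Markov's inequality and Borel–Cantelli along $n=k^4$ give $\Delta_n\le n^{-1/8}$ for all large such $n$, almost surely. Consecutive fourth powers differ by $O(n^{3/4})$, so $\Delta_n=O(n^{-1/8})$ for all $n$. Fix an $\eta$ with these properties.

*Step 2: the graph near the zero.* Let
$$S=\{s:\operatorname{dist}(s+p_{-j},Z)\ge c_1j^{-4}\ \text{ for all }j\ge1\}.$$
For $s\in S$ and $j\le n$, we have $\gamma(s+p_{-j})\ge c_2n^{-4}$ for some $c_2>0$. The function $\log\max(\gamma,c_2n^{-4})$ has variation $O(\log(n+1))$, and its integral is $\int\log\gamma+O(n^{-4})$. Koksma's inequality [18] therefore gives
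$$\{\eta\}\times S\subset Y(\varepsilon),\qquad \varepsilon_n=O\big(n^{7/8}\log(n+1)\big).$$
The same argument in forward time shows that $w=h(\eta,z)$ is forward regular.

For $s,s'\in S$, the $j$th logarithm in (6) is $O(j^4|s-s'|)$. Hence $\log\xi_\alpha(\eta,\cdot)$ is Lipschitz on $S$.

We have $z\in S$. Every point of $[z,z+r]$ satisfies the defining conditions of $S$ for $j\le(c_1/r)^{1/2}$. Summing over the remaining $j$ gives
$$\mathrm{Leb}\big([z,z+r]\setminus S\big)=O(r^{3/2}).$$
Since $\gamma$ has a positive right derivative at $z$, there is a constant $C_0$ such that

$$\log\xi_\alpha\big(h(\eta,z+r)\big)=\log r+C_0+o(1)\qquad(r\downarrow0,\ z+r\in S).\tag{11}$$

*Step 3: hitting the box.* Assume the hypothesis of (9). Choose an open set $U'$ with $\overline{U'}\subset U$ for which it still holds.

Let $H_n(v)$ be $\log x_n$ for the orbit above $w$ with $x_0=e^v$. This is a continuous function of $v$, and it tends to $-\infty$ as $v\to-\infty$. By the equidistribution in Lemma 2, there are infinitely many $n$ such that
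$$h^nw\in U',\qquad H_n(\log M)>\log b.$$
By the contraction in Lemma 2, $H_n(\log M)-H_n(-\lambda n/4)\to0$. For large such $n$, there is therefore $v_n\le-\lambda n/4$ with $H_n(v_n)=\log\sqrt{ab}$.

Consider the interval
$$J_n=\{r>0:|\log r+C_0-v_n|\le\tfrac18\log(b/a)\}.$$
Its endpoints have a fixed ratio and are $O(e^{-\lambda n/4})$. By Step 2, for large $n$ the set of $r\in J_n$ with $z+r\in S$ has positive measure. For these $r$,
$$\sum_{j=1}^n\big|\log\gamma(z+r+p_j)-\log\gamma(z+p_j)\big|=O(n^3r)=o(1).$$
Applying (4) in both directions, and using (11), we get
$$\Big|\log\xi_\alpha\big(h^{n+1}(\eta,z+r)\big)-\log\sqrt{ab}\,\Big|\le\tfrac18\log(b/a)+o(1).$$
Also, $h^{n+1}(\eta,z+r)=h^nw+(0,r)\in U$ for large $n$.

Thus, for almost every $\eta$, there is a set of $s$ of positive measure whose points on the graph eventually enter $U\times(a,b)$. Fubini's theorem and the invariance of $\mu_\alpha$ give (9). Theorem 2 gives the dimension. ∎

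This covers the piecewise linear example of [10]. There, $g(\phi)=\phi-\frac12$, and $f$ has slope $\alpha$ until it saturates at $\pm1$. In the variable $u=\alpha|x|$ the system becomes
$$u_{i+1}=\alpha^2\,|\phi_i-\tfrac12|\,\min(u_i,1).$$
Since $\int_0^1\log|\phi-\frac12|\,d\phi=-\log(2e)$, the blowout occurs exactly at $\alpha=\sqrt{2e}$. This agrees with the numerical value $2.33$ reported there. Under the driving (10), the attractor is filled in for every larger $\alpha$.

The particular phases $\phi_i=\phi_0+\omega i^2$ of [10] come from the orbit of $(\omega,\phi_0)$ under (10), with $d=2$ and frequency $2\omega$. Bourgain's theorem [19] states that ergodic averages of an $L^2$ function along the squares converge almost everywhere. For an irrational rotation the limit is the mean, by Weyl's theorem. Applied to $\log\gamma$, this shows that $(\omega,\phi_0)$ is forward regular for almost every $\phi_0$. By Lemma 2, every positive orbit above such a point is equidistributed on the filled-in attractor.

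## 4. Discussion and summary

For concave pinched maps, strict ergodicity of the driver alone produces a filled-in nonchaotic attractor at almost every parameter beyond the blowout. This establishes the fractal geometry anticipated in [10], in the whole supercritical range and with no condition on return times. The driver may be a Liouville rotation, a substitution system, a polynomial phase map or a mixing diffeomorphism. The attractor has interval fibres even when the space of phases is totally disconnected.

In this generality the null exceptional set cannot be removed, nor can its dimension be bounded below one. It is empty for polynomial phases by Theorem 3, and Jäger's theorem [6] excludes exceptions at large $\alpha$ for Diophantine rotations. We do not know whether it is empty for all smooth data on a connected manifold.

Our attractor is the limit set of typical orbits, and so disregards null sets of phases. This distinction matters, since the full invariant graph can have isolated points [6]. We have not treated the Harper-type maps also considered in [10], or systems without a skew-product structure.

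## References

1. C. Grebogi, E. Ott, S. Pelikan and J. A. Yorke, *Physica D* **13**, 261 (1984).
2. G. Keller, *Fund. Math.* **151**, 139 (1996).
3. Z. I. Bezhaeva and V. I. Oseledets, *Funct. Anal. Appl.* **30**, 223 (1996).
4. M. Ding, C. Grebogi and E. Ott, *Phys. Lett. A* **137**, 167 (1989).
5. M. R. Herman, *Comment. Math. Helv.* **58**, 453 (1983).
6. T. Jäger, *Ergodic Theory Dynam. Systems* **27**, 493 (2007).
7. M. Gröger and T. Jäger, *Commun. Math. Phys.* **320**, 101 (2013).
8. K. Bjerklöv, *Commun. Math. Phys.* **272**, 397 (2007).
9. G. Fuhrmann, M. Gröger and T. Jäger, *Ergodic Theory Dynam. Systems* **38**, 2989 (2018).
10. S. S. Negi and R. Ramaswamy, *A plethora of strange nonchaotic attractors*, arXiv:nlin/0105011 (2001).
11. Ll. Alsedà and M. Misiurewicz, *Skew product attractors and concavity*, arXiv:1212.4437 (2012).
12. F. Wegner, *Z. Phys. B* **44**, 9 (1981).
13. K. Falconer, *Fractal Geometry*, 2nd ed. (Wiley, 2003).
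14. J. Stark, *Ergodic Theory Dynam. Systems* **19**, 155 (1999).
15. H. Furstenberg, in *Recent Advances in Topological Dynamics*, Lecture Notes in Math. **318**, 95 (1973).
16. B. Marcus, *Invent. Math.* **46**, 201 (1978).
17. H. Furstenberg, *Amer. J. Math.* **83**, 573 (1961).
18. L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chapter 2.
19. J. Bourgain, *Publ. Math. IHÉS* **69**, 5 (1989).
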